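\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}
\usepackage[a4paper,left=31mm,right=31mm,top=30mm,bottom=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Pc}{\mathcal P}
\newcommand{\FP}{\mathcal{FP}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\Law}{\mathscr L}
\newcommand{\fp}[1]{{\mathbb #1}}
\newcommand{\simhk}{\sim_{\mathrm{HK}}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
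\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}

\begin{document}

\title[The adapted Wasserstein distance through innovations]{A short proof of the probabilistic representation of the adapted Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beiglb\"ock, Pfl\"ugl and Schrott showed that the adapted Wasserstein distance between two filtered processes is the least $L^p$-distance between equivalent copies of them on a common stochastic basis. We prove this directly from the definitions, for arbitrary bases and Polish state spaces. Each process is written as a function of uniform innovations. The joint laws of two innovations form a compact set, and an explicit finite sum of product measures turns any such law into a bicausal coupling of almost the same cost. The same approach gives their theorem on Markovian lifts, their transfer principle and their Skorokhod representation.
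\end{abstract}

\maketitle

\section{Introduction}

The weak topology and the Wasserstein distance see the law of a stochastic process but not its filtration. Refinements that see both have been proposed in several areas, among them the adapted distribution of Hoover--Keisler and the \emph{adapted Wasserstein distance}, see \cite{Al81,HK84,PP12,BBP}. The latter is defined by an optimization over bicausal couplings. Beiglb\"ock, Pfl\"ugl and Schrott \cite{BPS} proved that it can also be computed by placing equivalent copies of the two processes on one filtered probability space.

The purpose of this note is to give a short proof of their theorem. The proof in \cite{BPS} builds on the isometry between filtered processes and nested Wasserstein spaces from \cite{BBP}. Ours uses no result from adapted or classical optimal transport, only standard facts on conditional distributions and weak convergence. As in \cite{BPS}, time is finite and discrete.

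\subsection{Equivalence of stochastic processes}

Fix Polish spaces $\X_1,\dots,\X_N$ and put $\X=\X_1\times\dots\times\X_N$.

\begin{definition}
A \emph{filtered process} $\fp X=(\Omega,\F,\P,(\F_t)_{t=1}^N,X)$ consists of a filtered probability space, called its \emph{stochastic basis}, and an adapted process $X$ with $X_t\in\X_t$. A \emph{lift} of $\fp X$ is an adapted process $M_t=(X_t,X_t^\sharp)$ with values in Polish spaces. The lift is \emph{Markovian} if $\Law(M_{t+1}|\F_t)=\Law(M_{t+1}|M_t)$ for all $t<N$.
\end{definition}

Two filtered processes are equivalent in the sense of Hoover--Keisler, $\fp X\simhk\fp Y$, if all quantities built from the path by continuous functions and conditional expectations have the same mean for both (Definition~\ref{def:HK}). We begin by reproving \cite[Theorem~1.3]{BPS}.

\begin{theorem}\label{thm:lift}
We have $\fp X\simhk\fp Y$ if and only if $\fp X$ and $\fp Y$ have Markovian lifts with the same law.
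\end{theorem}

\subsection{Adapted Wasserstein distance}

Let $p\in[1,\infty)$ and let $d$ be any metric inducing the topology of $\X$. Write $\FP_p$ for the class of filtered processes with $\E[d(X,x_0)^p]<\infty$ for some $x_0\in\X$. On this class the adapted Wasserstein distance is given by
\[
\AW_p^p(\fp X,\fp Y)=\inf\{\E_\pi[d(X,Y)^p]:\pi\text{ is a bicausal coupling of $\fp X$ and $\fp Y$}\},
\]
see Definition~\ref{def:bc}. The distances in \cite{BPS} correspond to $d^p=\sum_t d_t^p$. The case called $p=0$ there is obtained by taking $p=1$ and $d(x,y)=|x-y|_1\wedge1$.

A \emph{process coupling} of $\fp X$ and $\fp Y$ is a pair of adapted processes $\overline X,\overline Y$ on a common stochastic basis which, equipped with that basis, are equivalent to $\fp X$ and $\fp Y$, respectively. The main theorem is \cite[Theorems~1.4 and~6.1]{BPS}.

\begin{theorem}\label{thm:main}
For all $\fp X,\fp Y\in\FP_p$,
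\begin{equation}\label{eq:main}
\AW_p^p(\fp X,\fp Y)=\min\{\E[d(\overline X,\overline Y)^p]:(\overline X,\overline Y)\text{ is a process coupling of $\fp X$ and $\fp Y$}\},
\end{equation}
and the minimum is attained on a standard Borel space. If $\fp X$ admits independent randomization (Definition~\ref{def:ir}), the minimum is also attained on the basis of $\fp X$, with $\overline X=X$.
\end{theorem}

The idea of the proof is as follows. Call an adapted process $U$ an \emph{innovation} if every $U_t$ is uniform on $[0,1]$ and independent of $\F_{t-1}$. After adding independent randomness we can write $X=F(U)$ and $Y=G(V)$ with innovations $U,V$, where the maps $F,G$ depend only on the equivalence classes. Both sides of \eqref{eq:main} turn out to be the minimum of $\int d(F(u),G(v))^p\,d\gamma$ over the joint laws $\gamma$ of two innovations on a common basis. These laws form a compact set which does not depend on the processes.

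The delicate point is to return from $\gamma$ to a bicausal coupling of the given probability spaces, on which regular conditional probabilities need not exist. We condition each space on the cell of a grid in which its innovation falls, and weight the products of the conditioned measures by $\gamma$, see \eqref{eq:pi}. A discretized innovation is still independent of the past. The resulting coupling is therefore exactly bicausal, and no error has to be carried from one period to the next.

We also recover the Skorokhod representation of \cite[Section~7]{BPS}. By \emph{the cube} we mean the basis $([0,1]^N,\B_N,\lambda^N,(\B_t)_{t=1}^N)$, where $\lambda$ is Lebesgue measure and $\B_t$ is generated by the first $t$ coordinates.

\begin{theorem}\label{thm:sk}
Every equivalence class of filtered processes $\fp X$ has a representative $\underline X$ on the cube such that, for $\fp X,\fp X^1,\fp X^2,\ldots\in\FP_p$,
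\[
\AW_p(\fp X^n,\fp X)\to0
\quad\Longleftrightarrow\quad
\|d(\underline X^n,\underline X)\|_{L^p(\lambda^N)}\to0
\quad\Longrightarrow\quad
\underline X^n\to\underline X\ \text{ a.s.}
\]
If $d$ is bounded, all three conditions are equivalent. The set of all representatives $\underline X$ is closed under convergence in measure.
\end{theorem}

\subsection{Organization of the paper}
\underline{Section 2} discusses earlier work and gives the remaining definitions. In \underline{Section 3} we build a Markovian lift from conditional moments, and in \underline{Section 4} we express it through an innovation. \underline{Section 5} proves \eqref{eq:main} with attainment on a standard Borel space. The last sentence of Theorem~\ref{thm:main} and the transfer principle follow in \underline{Section 6}. \underline{Section 7}, which is not needed for the main theorem, proves Theorem~\ref{thm:sk}.

\section{Background}

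\subsection{Remarks on related literature}

The three theorems above are due to Beiglb\"ock, Pfl\"ugl and Schrott \cite{BPS}; an earlier Skorokhod theorem for adapted distributions is in \cite{Ho91}. The proof of Theorem~\ref{thm:main} in \cite{BPS} has three main inputs. The first is the isometry \cite[Theorem~3.10]{BBP} with a nested Wasserstein space, which supplies optimal couplings and, for general bases, rests on the block approximations of \cite[Appendix~A]{BBP}. The second is the identification of $\simhk$ with $\AW_p=0$ in \cite[Theorem~4.11]{BBP}. The third, used for the last assertion, is the representation of bicausal couplings by biadapted maps \cite[Theorem~3.6]{BPaS22}. We use none of them, and the second becomes a consequence (Corollary~\ref{cor:metric}).

More recently, Beiglb\"ock, Pammer and Schrott \cite{BPaS25} represented iterated quadratic Wasserstein spaces over a Hilbert space by random variables on the cube, and proved a transfer principle in that setting. The article \cite{ABGHP} takes the right hand side of \eqref{eq:main} as its definition and relies on \cite{BBP,BPaS25} for the link with bicausal couplings.

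Our tools have a long history. Adapted functions are due to Hoover--Keisler \cite{HK84}. The lift in Section~3 is a moment version of the iterated prediction process of \cite{Al81,HK84} and of the information process of \cite{BBP}; see \cite{BLO} for a related use of moments. Section~4 applies Rosenblatt's transformation \cite{Ro52}, in the randomized form of \cite{Ru09}, to this lift. Representations by uniform variables appear in adapted transport in \cite{BBLZ,BPP}, and bicausal couplings of diffusions are described through their driving noises in \cite{BKR,CL}. Compactness of the set of bicausal couplings of two laws is known, see \cite{BBLZ}. The grid approximation in Section~5 is the checkerboard approximation of copulas \cite{LMST}, and the idea of reaching arbitrary bases through blocks is taken from \cite{BBP}. The contribution of this note is to apply the approximation to the innovations, which treats all periods at once, and to derive the theorem from this.

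\subsection{Notation}

We write $x_{s:t}=(x_s,\dots,x_t)$, and $\Pc(E)$ for the Borel probabilities on a Polish space $E$ with the weak topology. The $\sigma$-algebra $\F_0$ is trivial, and the components of a second filtered process are denoted by $\fp Y=(\Omega',\G,\Q,(\G_t)_{t=1}^N,Y)$. We use that a Polish space is homeomorphic to a Borel subset of $[0,1]^\N$, and that $[0,1]^\N$ is Borel isomorphic to $[0,1]$, see \cite[Theorems~4.14 and~15.6]{Ke95}.

\subsection{Adapted functions and bicausal couplings}

\begin{definition}[{\cite{HK84}, \cite[Section~4]{BBP}}]\label{def:HK}
\emph{Adapted functions} $f$ and their values $f(\fp X)$ are generated by three rules.
\begin{enumerate}[label=(\roman*)]
\item Every $\varphi\in C_b(\X)$ is an adapted function, with value $\varphi(X)$.
\item If $f_1,\dots,f_k$ are adapted functions and $\psi\in C_b(\R^k)$, then so is $\psi(f_1,\dots,f_k)$, with value $\psi(f_1(\fp X),\dots,f_k(\fp X))$.
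\item If $f$ is an adapted function and $1\le t\le N$, then so is $(f|t)$, with value $\E[f(\fp X)|\F_t]$.
\end{enumerate}
We write $\fp X\simhk\fp Y$ if $\E[f(\fp X)]=\E[f(\fp Y)]$ for every adapted function $f$.
\end{definition}

The values are bounded and $\F_N$-measurable. By (ii), products of adapted functions are adapted functions.

\begin{definition}\label{def:bc}
A probability $\pi$ on $\F\otimes\G$ with marginals $\P$ and $\Q$ is \emph{causal} if, for every $t$, the $\sigma$-algebras $\F_N$ and $\G_t$ are conditionally independent given $\F_t$ under $\pi$. It is \emph{bicausal} if this also holds with the two bases interchanged.
\end{definition}

By the usual criterion for conditional independence \cite[Proposition~5.6]{Ka97}, each of the following conditions, imposed for all $t$, is equivalent to causality:
\begin{gather}
\E_\pi[Z|\F_t\otimes\G_t]=\E_\P[Z|\F_t]\quad\text{for all bounded $\F_N$-measurable }Z,\label{eq:c1}\\
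\pi(B|\F_N)\text{ has an $\F_t$-measurable version for all }B\in\G_t.\label{eq:c2}
\end{gather}

\begin{lemma}[cf.\ {\cite[Theorem~2.4]{Ho92}}]\label{lem:ext}
Let $\pi$ be causal and $\overline{\fp X}=(\Omega\times\Omega',\F\otimes\G,\pi,(\F_t\otimes\G_t)_{t=1}^N,X)$. Then $f(\overline{\fp X})=f(\fp X)$ $\pi$-a.s.\ for every adapted function $f$. In particular, $\overline{\fp X}\simhk\fp X$.
\end{lemma}

\begin{proof}
Use induction on $f$. Rules (i) and (ii) are trivial, and rule (iii) is \eqref{eq:c1}.
\end{proof}

\section{Markovian Lifts and Equivalence}

In this section we prove Theorem~\ref{thm:lift}. Following \cite{BPS}, call a lift $M$ \emph{self-aware} if $\Law(M|\F_t)=\Law(M|M_{1:t})$ for all $t$. By the tower property, Markovian lifts are self-aware.

\begin{lemma}\label{lem:sa}
If $M$ is a self-aware lift of $\fp X$ and $f$ is an adapted function, then $f(\fp X)=h_f(M)$ a.s.\ for a bounded Borel function $h_f$ that depends only on $f$ and $\Law(M)$.
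\end{lemma}

\begin{proof}
Use induction on $f$. For rule (iii), note that $\E[h_f(M)|\F_t]=\E[h_f(M)|M_{1:t}]$.
\end{proof}

To construct a lift, fix homeomorphisms $\iota_t=(\iota_{t,k})_{k\in\N}$ from $\X_t$ onto Borel subsets of $[0,1]^\N$. Let $\A$ be the smallest set of adapted functions that contains $1$ and all $x\mapsto\iota_{t,k}(x_t)$, and is closed under products and under the operations $f\mapsto(f|t)$. This set is countable and its elements take values in $[0,1]$. Put
\[
K=[0,1]^\A,\qquad S_t=S_t(\fp X)=\big(\E[f(\fp X)|\F_t]\big)_{f\in\A}\in K.
\]

\begin{lemma}\label{lem:S}
There are Borel maps $\rho_t:K\to\X_t$ such that $X_t=\rho_t(S_t)$ a.s.\ for every $\fp X$. The process $(X_t,S_t)_{t=1}^N$ is a Markovian lift, and its law depends only on the equivalence class of $\fp X$.
\end{lemma}

\begin{proof}
The variables $\iota_{t,k}(X_t)$ are a.s.\ coordinates of $S_t$, and $\iota_t$ has a Borel left inverse. This gives $\rho_t$.

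Let $m$ be a monomial in the coordinates of $K$. By the closure properties of $\A$ there is $g=g(m,t)\in\A$, the same for all $\fp X$, with $m(S_t)=g(\fp X)$ a.s. Hence, for $t\ge2$,
\begin{equation}\label{eq:mom}
\E[m(S_t)|\F_{t-1}]\text{ is the coordinate $g(m,t)$ of }S_{t-1}.
\end{equation}
There are countably many monomials, and by Stone--Weierstrass they determine probabilities on $K$. So \eqref{eq:mom} gives $\Law(S_t|\F_{t-1})=\Law(S_t|S_{t-1})$. Finally, each mixed moment $\E[m_1(S_1)\cdots m_N(S_N)]$ is the mean of a fixed adapted function. Thus equivalent processes have the same $\Law(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Lemma~\ref{lem:S} gives the `only if' part and Lemma~\ref{lem:sa} the `if' part.
\end{proof}

\section{Independent Randomization and Innovations}

Our next aim is to write a filtered process as a function of an innovation. Observe that if $U$ is an innovation, then $U_{t+1:N}$ has law $\lambda^{N-t}$ and is independent of $\F_t$. The extra randomness that we need is described by the following notion.

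\begin{definition}[{\cite[Definition~4.1]{BPS}}]\label{def:ir}
An \emph{independent randomization} of $\fp X$ is an adapted process $\xi$ such that, for some self-aware lift $M$, every $\xi_t$ is uniform on $[0,1]$ and independent of $\F_{t-1}\vee\sigma(M)$.
\end{definition}

By Lemma~\ref{lem:sa}, $S$ is a.s.\ a function of $M$. So in this case
\begin{equation}\label{eq:ir}
\xi_t\text{ is independent of }\F_{t-1}\vee\sigma(S_t).
\end{equation}
A randomization can always be added. The \emph{extension} of a basis is its product with the cube, with measure $\dot\P=\P\otimes\lambda^N$ and filtration $\F_t\otimes\B_t$. By Lemma~\ref{lem:ext}, passing to the extension changes neither the class of $\fp X$ nor the process $S$. The coordinates $\xi_t$ of the cube are then an independent randomization, with $M=(X,S)$.

For $\mu\in\Pc([0,1])$ let $q(\mu,w)=\min\{z\in[0,1]:\mu[0,z]\ge w\}$ be the quantile function. It is jointly Borel, since $q(\mu,w)\le z$ if and only if $w\le\mu[0,z]$. Recall the distributional transform \cite{Ru09}: if $Z$ has law $\mu$ and $R$ is uniform and independent of $Z$, then
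\begin{equation}\label{eq:dt}
W=\mu[0,Z)+R\,\mu\{Z\}\ \text{ is uniform, and }\ q(\mu,W)=Z\text{ a.s.}
\end{equation}
Indeed, let $W'$ be uniform. Then $Z'=q(\mu,W')$ has law $\mu$, and given $Z'=z$ the variable $W'$ is uniform on the possibly degenerate interval from $\mu[0,z)$ to $\mu[0,z]$. So $(Z,W)$ and $(Z',W')$ have the same law.

\begin{proposition}\label{prop:F}
For every equivalence class of filtered processes there is a Borel map $F:[0,1]^N\to\X$, with $F_t(u)$ depending only on $u_{1:t}$, such that the following hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $U$ is an innovation on any basis, then $F(U)$, equipped with that basis, belongs to the class.
\item If $\fp X$ belongs to the class and has an independent randomization $\xi$, then $X=F(U)$ a.s.\ for an innovation $U$ on its basis. Here $U_t$ is a Borel function of $(S_{1:t},\xi_t)$.
\end{enumerate}
\end{proposition}

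\begin{proof}
In this proof we identify $K$ with $[0,1]$ by a Borel isomorphism, and put $S_0=s_0=0$. By Lemma~\ref{lem:S} there are kernels $\kappa_t$, depending only on the class, with $\Law(S_t|\F_{t-1})=\kappa_t(S_{t-1})$. Define
\[
s_t(u)=q\big(\kappa_t(s_{t-1}(u)),u_t\big),\qquad F_t(u)=\rho_t(s_t(u)).
\]

(a) Given the $\sigma$-algebra at time $t-1$, the variable $s_t(U)$ has law $\kappa_t(s_{t-1}(U))$. So $(F(U),s(U))$ is a Markovian lift with the same law as $(X,S)$, and Theorem~\ref{thm:lift} applies.

(b) Put $\mu_t=\kappa_t(S_{t-1})$ and $U_t=\mu_t[0,S_t)+\xi_t\,\mu_t\{S_t\}$. By \eqref{eq:ir} we have $\Law(S_t,\xi_t|\F_{t-1})=\mu_t\otimes\lambda$. Applying \eqref{eq:dt} conditionally on $\F_{t-1}$ gives $\Law(U_t|\F_{t-1})=\lambda$ and $S_t=q(\mu_t,U_t)$ a.s. Thus $U$ is an innovation, $S=s(U)$ by induction on $t$, and $X=F(U)$ a.s.
\end{proof}

\section{Adapted Wasserstein Distance}

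We now prove \eqref{eq:main}. Fix $\fp X,\fp Y\in\FP_p$ and let $F,G$ be the maps that Proposition~\ref{prop:F} assigns to their classes. Denote the coordinates on $[0,1]^N\times[0,1]^N$ by $(u,v)$. Let $\Gamma$ be the set of probabilities on this space under which both $u$ and $v$ are innovations for the filtration $\sigma(u_{1:t},v_{1:t})$. The joint law of two innovations on a common basis always lies in $\Gamma$. For any coupling $\gamma$ of $\lambda^N$ with itself, put
\[
C(\gamma)=\|d(F(u),G(v))\|_{L^p(\gamma)}.
\]

\begin{lemma}\label{lem:C}
The set $\Gamma$ is nonempty and compact, and $C$ is continuous on the set of couplings of $\lambda^N$ with itself.
\end{lemma}

\begin{proof}
Clearly $\lambda^{2N}\in\Gamma$. Membership in $\Gamma$ means that, for all $t$,
\[
\Law(u_{1:t-1},v_{1:t-1},u_t)=\Law(u_{1:t-1},v_{1:t-1})\otimes\lambda=\Law(u_{1:t-1},v_{1:t-1},v_t).
\]
These identities pass to weak limits. So $\Gamma$ is closed in the compact space $\Pc([0,1]^{2N})$.

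Suppose first that $F$ and $G$ are constant on the cells of a finite grid. Then $d(F(u),G(v))^p$ is bounded and continuous off the cell boundaries, which are null for every coupling. So $C$ is continuous. In general $F$ has a finite $p$-th moment, since its law under $\lambda^N$ is $\Law(X)$. Hence there are such step maps $F'$ with $\|d(F,F')\|_{L^p(\lambda^N)}$ arbitrarily small: approximate $F$ by a Borel map with finitely many values, and then its level sets by unions of cells. The same holds for $G$. By Minkowski's inequality, replacing $F,G$ by $F',G'$ changes $C(\gamma)$ by at most $\|d(F,F')\|_{L^p(\lambda^N)}+\|d(G,G')\|_{L^p(\lambda^N)}$, whatever the coupling $\gamma$. So $C$ is a uniform limit of continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first assertion]
By Lemma~\ref{lem:C} there is a minimizer $\gamma$ of $C$ on $\Gamma$.

\emph{Step 1: the right hand side of \eqref{eq:main} equals $C(\gamma)^p$.}
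By Proposition~\ref{prop:F}(a), the pair $(F(u),G(v))$ on the standard Borel space $([0,1]^{2N},\gamma)$ is a process coupling. Its cost is $C(\gamma)^p$. Let $(\overline X,\overline Y)$ be any other process coupling. By Proposition~\ref{prop:F}(b), the extension of its basis carries innovations $U,V$ with $\overline X=F(U)$ and $\overline Y=G(V)$ a.s. As $\Law(U,V)\in\Gamma$, its cost is at least $C(\gamma)^p$.

\emph{Step 2: $\AW_p(\fp X,\fp Y)\ge C(\gamma)$.}
By Lemma~\ref{lem:ext}, every bicausal coupling makes $(X,Y)$ a process coupling on the product basis. Now apply Step~1.

\emph{Step 3: $\AW_p(\fp X,\fp Y)\le C(\gamma)$.}
Write $X=F(U)$ and $Y=G(V)$ with innovations $U$ and $V$ on the extensions of the two given bases. Divide $[0,1]$ into $n$ intervals of equal length, and let $[u]\in\{1,\dots,n\}^N$ list the intervals that contain $u_1,\dots,u_N$. For $i,j\in\{1,\dots,n\}^N$ define probabilities on $\F$ and on $\G$ by
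\[
\P_i(A)=\dot\P\big(A\times[0,1]^N\,\big|\,[U]=i\big),\qquad
\Q_j(B)=\dot\Q\big(B\times[0,1]^N\,\big|\,[V]=j\big),
\]
and set
\begin{equation}\label{eq:pi}
\pi_n=\sum_{i,j}\gamma_{ij}\;\P_i\otimes\Q_j,\qquad\text{where }\gamma_{ij}=\gamma([u]=i,\,[v]=j).
\end{equation}

We claim that $\pi_n$ is a bicausal coupling. For $B\in\G$ let $h_B(i)=\E_\gamma\big[\Q_{[v]}(B)\,\big|\,[u]=i\big]$. Since $[u]$ and $[U]$ are both uniformly distributed, we have for $A\in\F$
\begin{equation}\label{eq:rect}
\pi_n(A\times B)=\sum_i n^{-N}\P_i(A)\,h_B(i)
=\int_A\int_{[0,1]^N}h_B\big([U(\omega,\xi)]\big)\,\lambda^N(d\xi)\,\P(d\omega).
\end{equation}
Taking $B=\Omega'$ shows that the first marginal of $\pi_n$ is $\P$. Now let $B\in\G_t$. As $V_{t+1:N}$ is independent of $\G_t\otimes\B_t$, the number $\Q_j(B)$ depends only on $j_{1:t}$. As $u_{t+1:N}$ is independent of $(u_{1:t},v_{1:t})$ under $\gamma$, it follows that $h_B(i)$ depends only on $i_{1:t}$. So $h_B([U])$ is $\F_t\otimes\B_t$-measurable, and the inner integral in \eqref{eq:rect} is an $\F_t$-measurable version of $\pi_n(B|\F_N)$. This is \eqref{eq:c2}. The claim follows by symmetry.

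Under $\P_i$ the law of $X$ is that of $F(u)$ with $u$ uniform on the cell $i$, and likewise for $Y$ under $\Q_j$. Hence
\[
\AW_p^p(\fp X,\fp Y)\le\E_{\pi_n}[d(X,Y)^p]=C(\gamma^n)^p,
\]
where $\gamma^n$ spreads the mass $\gamma_{ij}$ uniformly over the cell $(i,j)$. The $\gamma^n$ are couplings of $\lambda^N$ with itself, and they converge weakly to $\gamma$ because the diameters of the cells tend to zero. By Lemma~\ref{lem:C}, $C(\gamma^n)\to C(\gamma)$.
\end{proof}

\begin{remark}
Neither the limit in Step~3 nor the moment assumption can be avoided. As in \cite[Example~A.3]{BPS}, split $[0,1]$ into two Bernstein sets and equip each with the trace of Lebesgue measure. On each of them consider the process $(x,xc)$, where the point $x$ is revealed at time $1$ and an independent variable $c$ at time $2$. If $c$ has the same law on both sides, the two processes are equivalent, so the minimum in \eqref{eq:main} is $0$. But the first coordinates differ under every coupling of the two bases, so no coupling has cost $0$. If $c$ is Cauchy, a bicausal coupling must conditionally couple Cauchy laws of different scales, and its Euclidean cost is infinite.
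\end{remark}

\section{The Transfer Principle}

It remains to realize an optimal process coupling on a prescribed basis. For this it suffices to realize an element of $\Gamma$ there.

\begin{lemma}\label{lem:V}
Let $\fp X$ admit independent randomization, let $F$ be the map of its class, and let $\gamma\in\Gamma$. Then the basis of $\fp X$ carries innovations $U,V$ with $X=F(U)$ a.s.\ and $\Law(U,V)=\gamma$.
\end{lemma}

\begin{proof}
Split each $\xi_t$, by alternating binary digits, into independent uniform variables $\xi_t'$ and $\xi_t''$. Let $U$ be given by Proposition~\ref{prop:F}(b) for the randomization $\xi'$. By \eqref{eq:ir}, $\xi_t''$ is independent of $\F_{t-1}\vee\sigma(U_t)$. Let $k_t(u_{1:t},v_{1:t-1})$ be the conditional law of $v_t$ given $(u_{1:t},v_{1:t-1})$ under $\gamma$, and put $V_t=q(k_t(U_{1:t},V_{1:t-1}),\xi_t'')$. Then
\[
\Law(U_t,V_t|\F_{t-1})=\lambda(du_t)\,k_t(U_{1:t-1},u_t,V_{1:t-1})(dv_t).
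\]
Since $\gamma\in\Gamma$, the right hand side is the conditional law of $(u_t,v_t)$ given $(u_{1:t-1},v_{1:t-1})$ under $\gamma$, evaluated at $(U_{1:t-1},V_{1:t-1})$. By induction on $t$ we get $\Law(U,V)=\gamma$. The second marginal of the right hand side is then a.s.\ equal to $\lambda$, so $V$ is an innovation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second assertion]
Apply Lemma~\ref{lem:V} to the minimizer $\gamma$ and put $\overline Y=G(V)$. By Proposition~\ref{prop:F}(a), $(X,\overline Y)$ is a process coupling, and its cost is $C(\gamma)^p$.
\end{proof}

\begin{corollary}\label{cor:metric}
Every $\fp X\in\FP_p$ has a representative $\overline X$ on the cube with the following property: every $\fp Y\in\FP_p$ has a representative $\overline Y$ on the cube with $\AW_p(\fp X,\fp Y)=\|d(\overline X,\overline Y)\|_{L^p(\lambda^N)}$. Moreover, $\AW_p$ is a pseudometric, and $\AW_p(\fp X,\fp Y)=0$ if and only if $\fp X\simhk\fp Y$.
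\end{corollary}

\begin{proof}
Split the coordinates $\xi$ of the cube into $\xi',\xi''$ as above and put $\overline X=F(\xi')$. Then $(\overline X,\xi')$ is a self-aware lift and $\xi''$ is an independent randomization. The first claim follows from Theorem~\ref{thm:main}, since \eqref{eq:main} shows that $\AW_p$ depends only on the classes. For the triangle inequality, apply this claim to the middle process and use Minkowski's inequality and \eqref{eq:main}. Finally, the minimum in \eqref{eq:main} is $0$ exactly if there is a process coupling with $\overline X=\overline Y$ a.s., that is, if $\fp X\simhk\fp Y$.
\end{proof}

Lemma~\ref{lem:V} also gives the transfer principle \cite[Theorem~5.4]{BPS}.

\begin{corollary}
Let $X,Y$ be adapted processes on one basis. Let $\widetilde{\fp X}$ be equivalent to $X$ with this basis and admit independent randomization. Then the basis of $\widetilde{\fp X}$ carries an adapted process $\widetilde Y$ such that $(\widetilde X,\widetilde Y)$ and $(X,Y)$, with their respective bases, are equivalent.
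\end{corollary}

\begin{proof}
Let $F$ and $H=(H^1,H^2)$ be the maps of the classes of $X$ and $(X,Y)$. On the extension, write $X=F(U)$ and $(X,Y)=H(V)$ with innovations $U,V$. Lemma~\ref{lem:V} gives innovations $\widetilde U,\widetilde V$ on the basis of $\widetilde{\fp X}$ with the same joint law as $U,V$ and with $\widetilde X=F(\widetilde U)$. Since $F(U)=H^1(V)$ a.s., we have $\widetilde X=H^1(\widetilde V)$ a.s. Put $\widetilde Y=H^2(\widetilde V)$ and apply Proposition~\ref{prop:F}(a) to $H$.
\end{proof}

\section{Skorokhod Representation}

Corollary~\ref{cor:metric} already represents an $\AW_p$-convergent sequence by an $L^p$-convergent one. To get almost sure convergence, we repeat the recursion of Proposition~\ref{prop:F} with the quantile function replaced by a map that respects the topology of $K$. The following lemma is a jointly measurable form of the theorem of Blackwell--Dubins \cite{BD83}. The reduction to the Cantor set follows \cite[Section~8.5]{Bo07} and \cite[Proposition~7.2]{BPS}.

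\begin{lemma}\label{lem:BD}
There is a Borel map $\Phi:\Pc(K)\times[0,1]\to K$ such that $\Phi(\mu,\cdot)$ has law $\mu$ under $\lambda$, and $\Phi(\mu_n,\cdot)\to\Phi(\mu,\cdot)$ $\lambda$-a.s.\ whenever $\mu_n\to\mu$.
\end{lemma}

\begin{proof}
Identify $\{0,1\}^\N$ with the Cantor set $D\subset[0,1]$. Listing the binary digits of all coordinates in one sequence defines a Borel map $e:K\times K\to D$. It has a continuous left inverse and is continuous at every point without a dyadic coordinate. Compose the left inverse with $(a,b)\mapsto2b-a$, truncate the coordinates to $[0,1]$, and extend continuously from $D$ to $[0,1]$. This gives a continuous map $r:[0,1]\to K$ with $r(e(\theta,(z+\theta)/2))=z$ for all $z,\theta\in K$.

Let $\hat\mu$ be the law of $e(\theta,(Z+\theta)/2)$, where $Z$ has law $\mu$ and $\theta$ is independent of $Z$ with i.i.d.\ uniform coordinates. Almost surely no coordinate of $(\theta,(Z+\theta)/2)$ is dyadic, so $\mu\mapsto\hat\mu$ is continuous. Quantile functions converge a.e.\ under weak convergence. Hence $\Phi(\mu,w)=r(q(\hat\mu,w))$ has the required properties.
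\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sk}]
For $t\ge2$ consider the pairs $(s,\mu)\in K\times\Pc(K)$ such that $\int m\,d\mu$ is the coordinate $g(m,t)$ of $s$ for every monomial $m$. They form a compact set, and $s$ determines $\mu$. So this set is the graph of a continuous map $\kappa_t$ on a compact set $K_t\subset K$. Extend $\kappa_t$ to $K$ by a constant. By \eqref{eq:mom}, for every $\fp X$ we have $S_{t-1}\in K_t$ and $\Law(S_t|\F_{t-1})=\kappa_t(S_{t-1})$ a.s. On the cube define
\[
\underline S_1=\Phi(\Law(S_1),u_1),\qquad \underline S_t=\Phi(\kappa_t(\underline S_{t-1}),u_t),\qquad \underline X_t=\rho_t(\underline S_t).
\]
These depend only on the class of $\fp X$. As in Proposition~\ref{prop:F}(a), $(\underline X,\underline S)$ is a Markovian lift with the law of $(X,S)$, so $\underline X$ represents that class.

Suppose that $\AW_p(\fp X^n,\fp X)\to0$. By Corollary~\ref{cor:metric} we may assume that the processes share a basis and that $\|d(X^n,X)\|_{L^p}\to0$. Induction on $f$ gives $f(\fp X^n)\to f(\fp X)$ in $L^1$ for every adapted function. Thus the moments of $S_1(\fp X^n)$ converge to those of $S_1(\fp X)$, the laws converge weakly, and $\underline S^n_1\to\underline S_1$ a.s. If $\underline S^n_{t-1}\to\underline S_{t-1}$ a.s., then $\kappa_t(\underline S^n_{t-1})\to\kappa_t(\underline S_{t-1})$ for a.e.\ $u_{1:t-1}$, by continuity on $K_t$. Lemma~\ref{lem:BD} and Fubini's theorem then give $\underline S^n_t\to\underline S_t$ a.s.

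Almost surely, $\iota_t(\underline X^n_t)$ and $\iota_t(\underline X_t)$ consist of the same fixed coordinates of $\underline S^n_t$ and $\underline S_t$. As $\iota_t$ is a homeomorphism onto its image, $\underline X^n\to\underline X$ a.s. In addition $\E[d(\underline X^n,x_0)^p]\to\E[d(\underline X,x_0)^p]$, because this holds for $X^n$ and $X$. So the variables $d(\underline X^n,x_0)^p$ are uniformly integrable, and $\|d(\underline X^n,\underline X)\|_{L^p}\to0$.

Conversely, $L^p$-convergence implies $\AW_p$-convergence by \eqref{eq:main}. For bounded $d$, almost sure convergence implies $L^p$-convergence. Finally, let $\underline X^n\to Y$ in measure. As an a.s.\ limit of a subsequence, $Y$ has an adapted version, which defines a filtered process $\fp Y$ on the cube. Applying \eqref{eq:main} to the metric $d\wedge1$ gives $\AW_1(\fp X^n,\fp Y)\to0$ for this metric. Hence $\underline X^n\to\underline Y$ a.s., and $Y=\underline Y$ a.s.
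\end{proof}

\end{document}
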